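\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\A{{\mathcal A}}
\newcommand\U{{\mathcal U}}
\newcommand\hA{{\hat\A}}
\newcommand\dA{{\dot\A}}
\newcommand\vA{{\vec\A}}
\newcommand\hU{{\hat\U}}
\newcommand\dU{{\dot\U}}
\newcommand\cU{{\check\U}}
\newcommand\tU{{\tilde\U}}
\newcommand\vU{{\vec\U}}
\newcommand\vR{{\vec R}}
\newcommand\vZ{{\vec{\mathcal Z}}}
\newcommand\plim{\varprojlim}
\newcommand\ep{\varepsilon}
\newcommand\BB[2]{\{#1\}_{#2}}
\newcommand\bb[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Centers of Habiro's completions]{A short proof of Habiro's theorem
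on the centers of the completed integral forms of quantum $sl_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Habiro determined the centers of an integral form $\U$ of $U_v(sl_2)$
  and of three algebras obtained from it by completion.  We give a short,
  self-contained proof of his theorem.  The hard step of the original proof
  is to show that certain polynomials $\sigma_n$ in the Casimir element tend
  to zero.  We deduce this from two commutation relations and the
  periodicity of the factors of $\sigma_n$ modulo $v^{2k}-1$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Our aim is to give an elementary proof of the main theorem of
Habiro's paper \cite{H}.  That theorem is the algebraic source of the
cyclotomic expansion of the colored Jones polynomials \cite{H02,H08}.

Write $U$ for the $\Q(v)$-algebra with generators $K^{\pm1},E,F$ and
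relations
\[
  KEK^{-1}=v^2E,\quad KFK^{-1}=v^{-2}F,\quad
  EF-FE=\frac{K-K^{-1}}{v-v^{-1}}.
\]
We use a symbol $H$ with $v^H=K$.  For $a\in\Z$ or $a\in H+\Z$, and
$n\ge0$, put
\begin{gather*}
  \{a\}=v^a-v^{-a},\quad \BB an=\{a\}\{a-1\}\cdots\{a-n+1\},\quad
  \{n\}!=\BB nn,\\
  [n]=\{n\}/\{1\},\quad e=\{1\}E,\quad F^{(n)}=F^n/([1][2]\cdots[n]).
\end{gather*}
Let $\A=\Z[v,v^{-1}]$.  Habiro's integral form $\U\subset U$ is the
$\A$-algebra generated by $K^{\pm1}$, $e$ and all the $F^{(n)}$.  It has
two-sided ideals
\[
  \U^e_n=\U e^n\U,\qquad
  \U_n=\sum_{m\in\Z}\sum_{i=0}^n\U\,\BB{H+m}i\,e^{n-i}\,\U\qquad(n\ge0).
\]
The completions in question are
\begin{gather*}
  \hA=\plim_n\A/(\{n\}!),\quad \dA=\plim_n\A/(\{1\}^n),\\
  \cU=\plim_n\U/\U^e_n,\quad \hU=\plim_n\U/\U_n,\quad
  \dU=\plim_n\U/(\U_1)^n,
\end{gather*}
and $\tU$ is the image of the natural map $\cU\to\hU$.  Finally, consider
the central elements
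\[
  C=\{1\}Fe+vK+v^{-1}K^{-1},\quad
  \tau_i=C^2-(v^i+v^{-i})^2,\quad
  \sigma_n=\tau_1\tau_2\cdots\tau_n.
\]

\begin{theorem}[Habiro {\cite[Theorem 1.1]{H}}]
  \label{thm:main}
  The center $Z(\U)$ is the polynomial ring $\A[C]$, and the inclusion
  $\A[C]\subset\U$ induces isomorphisms
  \begin{gather*}
    Z(\tU)\simeq\plim_n\A[C]/(\sigma_n),\qquad
    Z(\hU)\simeq\plim_n\hA[C]/(\sigma_n),\\
    Z(\dU)\simeq\plim_n\dA[C]/(\sigma_n)
    \simeq\plim_n\dA[C]/((C^2-[2]^2)^n).
  \end{gather*}
  Thus the central elements of $\tU$, $\hU$ and $\dU$ are exactly the sums
  $\sum_{n\ge0}z_n\sigma_n$ with $z_n$ in $\A+\A C$, $\hA+\hA C$ and
  $\dA+\dA C$, respectively, and the $z_n$ are determined by the sum.
\end{theorem}

Theorem \ref{thm:main} is the union of Theorems \ref{thm:vec},
\ref{thm:U} and \ref{thm:tilde}.  One has to show that the series converge
and that they exhaust the centers.  Our proof differs from the original on
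both points.

For convergence, Habiro proves that $\sigma_n\in\U^e_n$.  This occupies
\cite[Section 10]{H}, and uses the adjoint action, the Clebsch--Gordan
rule, several $q$-binomial summations, and an integrality lemma for a ratio
of $q$-factorials.  We observe that Theorem~\ref{thm:main} needs only
$\sigma_N\in\U^e_n$ for \emph{some} $N$, and that this has a simple reason.
The quotient $\U^e_{k-1}/\U^e_k$ is killed by $\sigma_k$ and by
$\{k\}\tau_k$.  Modulo $\{k\}$, the product of any $k$ consecutive $\tau_i$
equals $\sigma_k$.  So $\tau_k$ times any such product kills the quotient,
and for $N$ large $\sigma_N$ has enough factors to kill the first $n$
quotients one after another.  We do not recover the sharp value $N=n$.

For exhaustion, Habiro embeds $\hU$ and $\dU$ in the $h$-adic algebra
$U_h(sl_2)$, by means of his injectivity theorems for cyclotomic
completions \cite{H04}, and applies the Harish-Chandra isomorphism for
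$U_h(sl_2)$ \cite{T}.  We use none of these results.  The equation $ez=ze$
is a recursion for the coefficients of $z$, as in the usual computation of
$Z(U)$ \cite[Chapter 2]{J}.  Both the injectivity and the Weyl symmetry of
the Harish-Chandra map can be read off from it inside the completions.

The rest of the argument follows \cite{H}, and is proved again here in the
form we need.  Section \ref{sec:completions} condenses parts of
\cite[Sections 5, 6 and Lemma 9.6]{H}, and the passage from $\hU$ to $\tU$
is that of \cite[Lemmas 9.10--9.12]{H}.  (Numbers refer to the arXiv
version.)  Related constructions in higher rank are due to Habiro and L\^e
\cite{HL}, Beliakova and Gorsky \cite{BG}, and Fang and Zhou
\cite{FZ1,FZ2}.  The last two papers use Newton interpolation and descent
to symmetric functions in the spirit of Proposition~\ref{prop:R} below.
The periodicity of the $\tau_i$ is familiar from the evaluation of
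Habiro's series at roots of unity, see \cite{BH,FZ2}.  We have not seen it
applied to the ideals $\U^e_n$, and we know of no earlier proof of
Theorem \ref{thm:main} other than Habiro's.

Section \ref{sec:prelim} lists the textbook facts about $U$ that we assume,
and treats the base rings.  Section \ref{sec:completions} describes
elements of $\hU$ and $\dU$ by their coefficients.  The centers are
computed in Section \ref{sec:centers}.  The convergence statement is proved
in Section \ref{sec:proof}, which can be read directly after Section
\ref{sec:formulas}.  Section \ref{sec:gradings} deduces the variant of the
theorem that is used for knots.

\section{The algebra $\U$ and the base rings}
\label{sec:prelim}

\subsection{Formulas in $\U$}
\label{sec:formulas}

We assume the following standard facts, see \cite[Chapters 0--2]{J}.  The
monomials $F^iK^lE^j$ ($i,j\ge0$, $l\in\Z$) form a basis of $U$.  The
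element $C$ is central.  The Gaussian coefficients $\bb mp=\BB mp/\{p\}!$
lie in $\A$ for $m\in\Z$, $p\ge0$.  For $m,n\ge0$,
\begin{equation}
  \label{eq:comm}
  e^mF^{(n)}=\sum_{p=0}^{\min(m,n)}\bb mp F^{(n-p)}\BB{H-m-n+2p}p\,e^{m-p}.
\end{equation}

Let $R=\A[K,K^{-1}]$, and let $\gamma$ be its $\A$-algebra automorphism
$K\mapsto v^{-2}K$.  Then $et=\gamma(t)e$ and $tF=F\gamma(t)$ for $t\in R$.
Together with \eqref{eq:comm} and $F^{(m)}F^{(n)}=\bb{m+n}nF^{(m+n)}$, this
shows that every $x\in\U$ is, in a unique way, a finite sum
\[
  x=\sum_{i,j\ge0}F^{(i)}\,t_{ij}(x)\,e^j,\qquad t_{ij}(x)\in R.
\]
The coefficient $\varphi=t_{00}$ is the Harish-Chandra map.

Put $c=vK+v^{-1}K^{-1}$.  If $u$ is a vector in a left $\U$-module and $g$
is a polynomial over $\A$, then, $C$ being central,
\begin{equation}
  \label{eq:hw}
  eu=0\quad\Longrightarrow\quad g(C)u=g(c)u.
\end{equation}
Taking $u=1\in\U/\U e$ gives $\varphi(g(C))=g(c)$.  In particular $\A[C]$
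is a polynomial ring, because $\A[c]$ is.  For $g\in\A[C]$ we write
$\bar g=\varphi(g)$.  Multiplying out, we find
\begin{equation}
  \label{eq:bar}
  \bar\tau_i=\{H+1-i\}\{H+1+i\},\qquad
  \bar\sigma_n=\BB Hn\BB{H+n+1}n.
\end{equation}

\subsection{The rings $\hA$ and $\dA$}

Both rings contain $\A$, since $\bigcap_n\{1\}^n\A=0$.

\begin{lemma}
  \label{lem:base}
  {\rm(a)} For $k\ne0$, the element $\{k\}$ is not a zero divisor in $\hA$
  or in $\dA$.

  {\rm(b)} If $a\in\hA$ and $\{n\}!\,a\in\A$ for some $n$, then $a\in\A$.
\end{lemma}

\begin{proof}
  (a) We may take $k>0$.  Suppose that $\{k\}a=0$ in $\hA$, and for
  $N\ge k$ let $a_N\in\A$ represent $a$ modulo $\{N\}!$.  Then $\{k\}a_N$
  is divisible by $\{N\}!$, hence by $\{k\}!\{N-k\}!$.  So $\{N-k\}!$
  divides $a_N$ for every $N\ge k$, and $a=0$.  The ring $\dA$ is free,
  with basis $1,v$, over the domain $\Z[[v^2-1]]$, and $v^k\{k\}$ is a
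  nonzero element of this domain.

  (b) The element $\{n\}!\,a\in\A$ has image zero in $\A/(\{n\}!)$, so it
  equals $\{n\}!\,b$ with $b\in\A$.  By (a), $a=b$.
\end{proof}

\section{The completions $\hU$ and $\dU$}
\label{sec:completions}

Let $R_n$ be the ideal of $R$ generated by the $\BB{H+m}n$, $m\in\Z$.  We
treat the two completions together, with the following notation.
\[
  \begin{array}{l|cccc}
    &\vU&\vA&d_n&J_n\\ \hline
    \text{Case I}\rule{0pt}{2.8ex}&\hU&\hA&\{n\}!&R_n\\
    \text{Case II}&\dU&\dA&\{1\}^n&(R_1)^n
  \end{array}
\]
In both cases $\gamma(J_n)=J_n$, $R_n\subset J_n$ and
$J_{m+n}\subset J_mJ_n$.  Set
\[
  \vR=\plim_nR/J_n,\qquad
  \vZ=\plim_n\A[C]/(d_n,\sigma_n)=\plim_n\vA[C]/(\sigma_n).
\]
The last equality holds because $\sigma_n$ is monic of degree $2n$ and
divides $\sigma_{n+1}$: each side consists of the formal series
$\sum_nz_n\sigma_n$ with $z_n\in\vA+\vA C$.

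\subsection{The ring $\vR$}

For finite families $a_i$, $b_j$ in a commutative ring, we have inclusions
of ideals
\begin{equation}
  \label{eq:prod}
  \textstyle
  \prod_{i,j}(a_i,b_j)\subset\prod_i\bigl(a_i,\prod_jb_j\bigr)
  \subset\bigl(\prod_ia_i,\prod_jb_j\bigr).
\end{equation}

\begin{lemma}
  \label{lem:cofinal}
  We have $d_n\in J_n$.  If $g$ is a product of elements of the form
  $\{H+m\}$, then the ideal $(d_n,g)$ of $R$ contains $J_N$ for some $N$.
\end{lemma}

\begin{proof}
  For $k\ge1$ we have
  \[
    \BB{H+1}k-v^k\BB Hk=v^{k-1}K^{-1}\{k\}\BB H{k-1}.
  \]
  Replacing $K$ by $v^mK$, we get $\{k\}R_{k-1}\subset R_k$, whence
  $d_n\in J_n$.

  Modulo $\{k\}$ we have $\{H+m+k\}\equiv v^k\{H+m\}$.  Each generator of
  $R_k$ has $k$ consecutive factors, so $R_k\subset(\{k\},\{H+m\})$ for
  every $m$.  Thus $J_k\subset(\{k\},b)$ for each factor $\{k\}$ of $d_n$
  and each factor $b$ of $g$.  (In Case II only $k=1$ occurs.)  The product
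  of all these ideals contains some $J_N$, and lies in $(d_n,g)$ by
  \eqref{eq:prod}.
\end{proof}

In particular $\vR$ is an $\vA$-algebra.  Adjoin to $\vA$ a formal sign:
$\vA[\ep]=\vA\oplus\vA\ep$ with $\ep^2=1$.  For $m\in\Z$, the substitution
$K\mapsto\ep v^m$ sends $\{H+j\}$ to $\ep\{m+j\}$, and hence $J_n$ into
$d_n\A[\ep]$.  It therefore extends to a continuous $\vA$-algebra
homomorphism
\[
  \vR\to\vA[\ep],\qquad t\mapsto t(m).
\]

\begin{proposition}
  \label{prop:R}
  {\rm(a)} The map $g\mapsto\bar g$ extends continuously to $\vZ\to\vR$,
  and every element of $\vR$ equals $\bar g+K\bar h$ for unique
  $g,h\in\vZ$.  For elements of $R$ we have $g,h\in\A[C]$.

  {\rm(b)} If $t\in\vR$ and $t(m)=0$ for all large $m$, then $t=0$.
\end{proposition}

\begin{proof}
  (a) With $X=vK$ we have $R=\A[c][X]/(X^2-cX+1)$, so $R$ is free over
  $\A[c]$ with basis $1,K$.  Since $\bar\sigma_n\in J_n$, Lemma
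  \ref{lem:cofinal} gives $\vR=\plim_nR/(d_n,\bar\sigma_n)$, and the claim
  follows.

  (b) Suppose that $t(m)=0$ for $m\ge l$.  Lemma \ref{lem:cofinal} also
  gives $\vR=\plim_nR/(d_n,\BB{H-l}n)$.  Each ring $R/(\{H-j\})$ has
  $\A$-basis $1,K$, so we can write
  \[
    t=\sum_{n\ge0}(a_n+b_nK)\BB{H-l}n,\qquad a_n,b_n\in\vA.
  \]
  If there were a least $n$ with $(a_n,b_n)\ne(0,0)$, then
  $t(l+n)=(a_n+\ep v^{l+n}b_n)\,\ep^n\{n\}!$ would be nonzero by Lemma
  \ref{lem:base}(a).
\end{proof}

\subsection{Coefficients of elements of $\vU$}

\begin{proposition}
  \label{prop:coeff}
  The ring $\vU$ is an $\vA$-algebra, and the $t_{ij}$ extend to continuous
  $\vA$-linear maps $\vU\to\vR$.  If $x\in\vU$ and $t_{ij}(x)=0$ for all
  $i,j$, then $x=0$.
\end{proposition}

\begin{proof}
  Since $\gamma(J_n)=J_n$, the set $\U J_n$ is a two-sided ideal, and
  \[
    L_n:=\U J_n+\U e^n
    =\{x\in\U\mid t_{ij}(x)\in J_n\text{ whenever }j<n\}.
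  \]
  As $d_n\in J_n$, all the assertions follow once we know that
  $\vU=\plim_n\U/L_n$.

  Let $n\ge1$.  For $m=2n-1$, each term of the expansion \eqref{eq:comm}
  of $e^mF^{(k)}$ has $p\ge n$ or $m-p\ge n$, and so lies in $L_n$.  The
  left ideal $L_n$ is stable under right multiplication by $R$ and $e$.
  Hence it contains the two-sided ideal $\U J_n+\U^e_{2n-1}$.
  In Case I this ideal contains the generators of $\U_{3n}$, so
  $\U_{3n}\subset L_n\subset\U_n$.  In Case II, taking $n=1$ gives
  $\U_1=\U R_1+\U e$.  Repeated left multiplication by $\U_1$ yields
  $(\U_1)^N=\sum_{i+j=N}\U(R_1)^ie^j$, so
  $(\U_1)^{2n}\subset L_n\subset(\U_1)^n$.
\end{proof}

\section{Centers}
\label{sec:centers}

\subsection{Series in the $\sigma_n$}

We postpone the proof of the next statement to Section \ref{sec:proof}.

\begin{proposition}
  \label{prop:key}
  For $n\ge0$ and $N=n(n+3)/2$, we have $\sigma_N\in\U^e_n$.
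\end{proposition}

Since $\U^e_n\subset\U_n\cap(\U_1)^n$, the sequence $\sigma_n$ tends to
zero in each of $\cU$, $\hU$ and $\dU$.  Thus $\A[C]\subset\U$ extends by
continuity to an $\vA$-algebra homomorphism
\[
  \iota\colon\vZ\to Z(\vU),\qquad\text{with }\ \varphi(\iota(g))=\bar g.
\]
By Proposition \ref{prop:R}(a), $\iota$ is injective.

\subsection{The Harish-Chandra map}

\begin{lemma}
  \label{lem:HC}
  Suppose that $z\in\vU$ commutes with $K^2$ and $e$.

  {\rm(a)} We have $\varphi(z)(r-1)=\varphi(z)(-r-1)$ for all $r\ge0$.

  {\rm(b)} If $\varphi(z)(m)=0$ for all large $m$, then $z=0$.
\end{lemma}

\begin{proof}
  Put $t_i=t_{ii}(z)$, so that $t_0=\varphi(z)$.  The relation
  $eF^{(i+1)}=F^{(i+1)}e+F^{(i)}\{H-i\}$ gives
  \[
    t_{i,i+1}(ex-xe)
    =\gamma(t_{ii}(x))-t_{ii}(x)+\{H-i\}\,t_{i+1,i+1}(x)
  \]
  for $x\in\U$, and by continuity for $x\in\vU$.  Hence
  \begin{equation}
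    \label{eq:rec}
    t_i(m)-t_i(m-2)=\ep\{m-i\}\,t_{i+1}(m)\qquad(i\ge0,\ m\in\Z).
  \end{equation}

  (a) Let $\delta_i(r)=t_i(i-1+r)-t_i(i-1-r)$.  Then $\delta_i(0)=0$, and
  $\delta_i(1)=0$ by the case $m=i$ of \eqref{eq:rec}.  The sum of the
  cases $m=i+r$ and $m=i-r$ is
  \[
    \delta_i(r+1)-\delta_i(r-1)=\ep\{r\}\,\delta_{i+1}(r).
  \]
  By induction on $r$, all the $\delta_i(r)$ vanish.  Take $i=0$.

  (b) By \eqref{eq:rec}, Lemma \ref{lem:base}(a) and induction on $i$, each
  $t_i$ vanishes at all large $m$.  Conjugation by $K^2$ multiplies
  $t_{ij}$ by $v^{4(j-i)}$, so $\{2j-2i\}t_{ij}(z)=0$.  Thus for $i\ne j$
  the element $t_{ij}(z)$ vanishes at every $m$.  Propositions
  \ref{prop:R}(b) and \ref{prop:coeff} now give $z=0$.
\end{proof}

\subsection{Centers of $\hU$, $\dU$ and $\U$}

\begin{theorem}
  \label{thm:vec}
  Every element of $\vU$ commuting with $K^2$ and $e$ lies in
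  $\iota(\vZ)$.  Consequently $\iota$ gives isomorphisms
  \[
    Z(\hU)\simeq\plim_n\hA[C]/(\sigma_n),\qquad
    Z(\dU)\simeq\plim_n\dA[C]/(\sigma_n).
  \]
  The latter ring is naturally isomorphic to
  $\plim_n\dA[C]/((C^2-[2]^2)^n)$.
\end{theorem}

\begin{proof}
  Let $z$ be such an element, and write $\varphi(z)=\bar g+K\bar h$ with
  $g,h\in\vZ$.  Lemma \ref{lem:HC} applies to $z'=z-\iota(g)$, and
  $\varphi(z')=K\bar h$.  The element $c$ has equal values at $r-1$ and
  $-r-1$, hence so does $\bar h$.  Part (a) of the lemma therefore reads
  \[
    \ep v^{-1}\{r\}\,\bar h(r-1)=0.
  \]
  So $\bar h(m)=0$ for $m\ge0$ by Lemma \ref{lem:base}(a), and $z'=0$ by
  Lemma \ref{lem:HC}(b).

  For the last assertion, note that $\tau_1=C^2-[2]^2$ and
  $\tau_i\equiv\tau_1$ modulo $\{1\}$.  Let
  $\mathfrak a=(\{1\},\tau_1)\subset\A[C]$.  By \eqref{eq:prod}, both
  $(\{1\}^n,\sigma_n)$ and $(\{1\}^n,\tau_1^n)$ lie between
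  $\mathfrak a^{n^2}$ and $\mathfrak a^n$.  As $\sigma_n$ and $\tau_1^n$
  are monic, both rings are the $\mathfrak a$-adic completion of $\A[C]$.
\end{proof}

\begin{theorem}
  \label{thm:U}
  We have $Z(\U)=\A[C]$.
\end{theorem}

\begin{proof}
  A nonzero $t\in R$ has a nonzero value $t(m)$, so $\U$ embeds in $\hU$ by
  Proposition \ref{prop:coeff}.  For $z\in Z(\U)$ we have
  $\varphi(z)\in R$.  Hence the element $g$ in the preceding proof lies in
  $\A[C]$, and $z=g$.
\end{proof}

\subsection{Center of $\tU$}

\begin{theorem}
  \label{thm:tilde}
  The center of $\tU$ consists of the sums
  $\sum_n(a_n+b_nC)\sigma_n\in Z(\hU)$ with all $a_n,b_n\in\A$.  That is,
  $Z(\tU)\simeq\plim_n\A[C]/(\sigma_n)$.
\end{theorem}

\begin{proof}
  Such a sum converges in $\cU$ by Proposition \ref{prop:key}, so it
  belongs to $Z(\tU)$.  Conversely, let $z\in Z(\tU)$.  By Theorem
  \ref{thm:vec}, $z=\sum_n(a_n+b_nC)\sigma_n$ with unique
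  $a_n,b_n\in\hA$.  For $m\ge0$, \eqref{eq:bar} gives
  \begin{equation}
    \label{eq:values}
    \varphi(z)(m)=\sum_{n=0}^m
    \bigl(a_n+\ep(v^{m+1}+v^{-m-1})b_n\bigr)\BB mn\BB{m+n+1}n.
  \end{equation}

  We claim that these values lie in $\A[\ep]$.  The ideal $\U^e_n$ is
  spanned by the products $F^{(i)}te^kF^{(l)}t'e^j$ with $t,t'\in R$ and
  $k\ge n$.  By \eqref{eq:comm}, $\varphi$ sends such a product to
  $tt'\BB Hk$ if $i=j=0$ and $k=l$, and to $0$ otherwise.  Thus
  \begin{equation}
    \label{eq:vanish}
    \varphi(x)(m)=0\qquad(x\in\U^e_n,\ 0\le m<n).
  \end{equation}
  Being in $\tU$, the element $z$ is a sum $\sum_nx_n$ with
  $x_n\in\U^e_n$.  So
  $\varphi(z)(m)=\sum_{n\le m}\varphi(x_n)(m)\in\A[\ep]$, as claimed.

  Suppose that $a_n,b_n\in\A$ for $n<m$.  Then the last term of
  \eqref{eq:values}, namely
  \[
    \Bigl(a_m+\ep\,\frac{\{2m+2\}}{\{m+1\}}\,b_m\Bigr)
    \frac{\{2m+1\}!}{\{m+1\}},
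  \]
  lies in $\A[\ep]$.  Hence $\{2m+2\}!\,a_m$ and $\{2m+2\}!\,b_m$ lie in
  $\A$, and so do $a_m$ and $b_m$ by Lemma \ref{lem:base}(b).  Induction on
  $m$ finishes the proof.
\end{proof}

\section{Proof of Proposition \ref{prop:key}}
\label{sec:proof}

\begin{lemma}
  \label{lem:layer}
  For $k\ge1$, the elements $\sigma_k$ and $\{k\}\tau_k$ annihilate
  $\U^e_{k-1}/\U^e_k$.
\end{lemma}

\begin{proof}
  The two elements are central, so it is enough that they kill the class
  $u$ of $e^{k-1}$ in $\U/\U^e_k$.  We have $eu=0$.  By \eqref{eq:hw} and
  \eqref{eq:bar}, they act on $u$ as multiples in $R$ of $\BB Hk$ and
  $[k]\{H-k+1\}$, respectively.  Both of these kill $u$, since
  \eqref{eq:comm} gives
  \[
    \BB Hk\,u=e^kF^{(k)}u=0,\qquad
    [k]\{H-k+1\}e^{k-1}=e^kF-Fe^k\in\U^e_k.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
  As $N=n+(1+2+\dots+n)$, we can cut the sequence
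  $\tau_{n+1},\dots,\tau_N$ into consecutive blocks of lengths
  $1,2,\dots,n$.  Let $\pi_k$ be the product of the block of length $k$, so
  that
  \[
    \sigma_N=(\tau_1\pi_1)(\tau_2\pi_2)\cdots(\tau_n\pi_n).
  \]
  The class of $\tau_i=C^2-2-v^{2i}-v^{-2i}$ in $\A[C]/(\{k\})$ depends
  only on $i$ modulo $k$.  Hence $\pi_k\in\sigma_k+\{k\}\A[C]$, and
  $\tau_k\pi_k$ lies in the ideal $(\sigma_k,\{k\}\tau_k)$ of $\A[C]$.  By
  Lemma \ref{lem:layer}, $\tau_k\pi_k\,\U^e_{k-1}\subset\U^e_k$.  Starting
  from $1\in\U^e_0$ and applying this for $k=1,\dots,n$, we obtain
  $\sigma_N\in\U^e_n$.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\begin{remark}
  By \eqref{eq:values} and \eqref{eq:vanish}, a central element of $\U$
  lying in $\U^e_n$ has $a_m=b_m=0$ for $m<n$.  Therefore
  \[
    \sigma_{n(n+3)/2}\,\A[C]\subset Z(\U)\cap\U^e_n\subset\sigma_n\A[C],
  \]
  and the ideals $\U^e_n$ induce on $Z(\U)$ exactly the topology defined by
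  the $\sigma_n$.  Habiro's longer computation shows that the second
  inclusion is an equality \cite[Theorem 9.5]{H}.  That refinement is not
  part of Theorem \ref{thm:main}, and we have neither used nor reproved it.
\end{remark}

\section{$(\Z/2)$-gradings}
\label{sec:gradings}

Grade the ring $U$ by $(\Z/2)^2$, with $v$ in degree $(1,0)$, with $K$ and
$F$ in degree $(0,1)$, and with $e$ in degree zero.  The generators of
$\U$, $\U^e_n$ and $\U_n$ are homogeneous, so $\cU$, $\hU$ and $\tU$ are
graded too.  The degree zero part of $\tU$ is the algebra
$\mathcal G_0\tU_q$ of \cite{H}, where $q=v^2$.  Its center is what enters
the application to knots.

\begin{corollary}[{cf.\ \cite[Theorem 11.2]{H}}]
  We have
  \[
    Z(\mathcal G_0\tU_q)\simeq\plim_n\Z[q,q^{-1}][C^2]/(\sigma_n).
  \]
\end{corollary}

\begin{proof}
  The algebra $\mathcal G_0\tU_q$ contains $K^2$ and $e$, so by Theorem
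  \ref{thm:vec} its center is the degree zero part of $Z(\tU)$.  Now $C$
  has degree $(1,1)$ and $\sigma_n$ has degree zero.  By uniqueness of the
  coefficients, a series as in Theorem \ref{thm:tilde} has degree zero
  exactly when $b_n=0$ and $a_n\in\Z[q,q^{-1}]$ for all $n$.
\end{proof}

\end{document}
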